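\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zp}{\mathbb{Z}_{>0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\fdepth}{fdepth}
\DeclareMathOperator{\supp}{supp}
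\DeclareMathOperator{\Ass}{Ass}

\begin{document}

\title[Depths of powers of square-free monomial ideals]{Sharp Lower Bounds for Depths of Powers of Square-Free Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the edge ideal of a hypergraph with diameter $d$ and $p$ connected components. For graphs and $t\le 3$, Fouli and Morey proved that $\depth R/I^t\ge\ceil{\frac{d-4t+5}{3}}+p-1$. We show that $\depth R/I^t\ge\ceil{\frac{d-5t+6}{3}}+p-1$ for every hypergraph and every $t$, and that this is sharp. The bound of Fouli and Morey holds for all powers when $I$ is generated in degree two or in degree three, and fails in each higher degree. It holds, and is sharp, for the integral closures of all powers of an arbitrary $I$. For symbolic powers we obtain the sharp bound $\ceil{\frac{d-t+2}{3}}+p-1$, and for graphs a sharp bound involving the odd girth. All the bounds come from prime filtrations, so they also hold for the Stanley depth.
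\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a polynomial ring over a field, with homogeneous maximal ideal $\m$, and let $I$ be a homogeneous ideal. By a theorem of Brodmann \cite{Bro}, $\depth R/I^t$ is constant for large $t$. Nothing more can be said in general: H\`a, Nguyen, Trung and Trung \cite{HNTT} realized every eventually constant sequence of nonnegative integers in this way, confirming a conjecture of Herzog and Hibi \cite{HH}. One therefore looks for lower bounds that reflect the structure of $I$. By the Auslander--Buchsbaum formula, these are also upper bounds for the projective dimensions of the powers.

For the edge ideal of a graph with diameter $d$ and $p$ connected components, Morey \cite{Mor} showed that $\depth R/I^t\ge\ceil{\frac{d-t+2}{3}}+p-1$ if the graph is a forest. Pournaki, Seyed Fakhari and Yassemi \cite{PFY} proved the same for the Stanley depth. For an arbitrary graph, Fouli and Morey \cite{FM} established the inequality
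\begin{equation}\label{FMbound}
\depth R/I^t\ge\ceil{\frac{d-4t+5}{3}}+p-1
\end{equation}
for $t\le3$, together with its analogue for the Stanley depth, and asked whether \eqref{FMbound} holds for all $t$ \cite[Question~4.16]{FM}. Bounds in terms of star packings were later given for the first power \cite{FHM1} and the second power \cite{SF}. Hien and Vu \cite{HV} proved that $d\le 4t-5$ for a connected graph with $\depth R/I^t=0$, as well as a similar result for closed neighborhood ideals.

Recently Wang and Lu \cite{WL} found a formula for the depths of all powers of the edge ideal of a graph in terms of first powers and minimum joins, and Namiq \cite{Nam} adapted their method to symbolic powers. For graphs, the depth inequalities below, including \eqref{FMbound} for all $t$, can be deduced from these two papers (see Remark~\ref{WangLu}), and we do not claim them as new. Those papers use local cohomology and the theory of joins in graphs. They do not treat the Stanley depth, nor general square-free monomial ideals, whose depth functions need not even be non-increasing \cite{KSS}. For hypergraphs, lower bounds for all powers were obtained in the case of hyperforests by Fouli, H\`a and Morey \cite{FHM2}.

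In this article $I$ is any square-free monomial ideal contained in $\m^2$ that involves all the variables. Thus $I$ is the edge ideal of a hypergraph $H$, and $d$ and $p$ denote the diameter and the number of components of $H$. Our method is to sort the monomials of $R$ according to the union of the edges contained in their support. This splits $R/I^t$ into products of pieces that can be estimated separately, with no induction on $t$.

Section~\ref{background} contains the definitions and the facts on filtrations that we need. In Section~\ref{first} we treat the first power, in a relative form. Section~\ref{higher} contains the main results. We prove in Theorem~\ref{main} that for every $H$ and every $t\ge1$
\[
\depth R/I^t\ge\ceil{\frac{d-5t+6}{3}}+p-1 .
\]
Theorem~\ref{closure} shows that the stronger bound \eqref{FMbound} always holds with the integral closure $\overline{I^t}$ in place of $I^t$. Both bounds are attained for all $d$, $t$ and $p$ for which the rounded term is nonnegative (Example~\ref{chains}). For ideals generated in a single degree $r$, the bound \eqref{FMbound} itself holds for all $t$ if $r\le 3$ (Theorem~\ref{lowdegree}), and fails for every $t\geq 2$ if $r\ge4$ (Example~\ref{uniform}).

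In Section~\ref{symbolic} we show that Morey's bound for forests holds for the symbolic powers of every hypergraph (Theorem~\ref{symb}):
\[
\depth R/I^{(t)}\ge\ceil{\frac{d-t+2}{3}}+p-1 .
\]
The same argument gives, for a graph with no odd cycle of length less than $2g+1$, the sharp bound
\[
\depth R/I^t\ge\ceil{\frac{d-t+2}{3}}-\floor{\frac{t-1}{g}}+p-1
\]
of Theorem~\ref{girth}. This is \eqref{FMbound} when $g=1$ and is Morey's bound when $g\ge t$. We finish by observing in Theorem~\ref{Stanley} that each of these bounds holds for the Stanley depth. In particular, the Stanley depth theorem of \cite{FM} extends from $t\le3$ to all $t$.

\section{Background}\label{background}

Let $V$ be a finite nonempty set, let $\Bbbk$ be a field, and let $R=\Bbbk[x_v\mid v\in V]$. A \emph{hypergraph} $H$ on $V$ is a family $E$ of subsets of $V$, called \emph{edges}, none of which contains another. Throughout, every edge of $H$ has at least two vertices and every vertex lies in an edge. The \emph{edge ideal} $I=I(H)$ is generated by the monomials $\prod_{v\in e}x_v$ with $e\in E$. For $W\subseteq V$, we write $H[W]$ for the hypergraph on $W$ formed by the edges contained in $W$; it may have isolated vertices.

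\begin{definition}
Let $H$ be a hypergraph.
\begin{enumerate}[(a)]
\item Two vertices are \emph{adjacent} if some edge contains both. \emph{Distances} and \emph{connected components} refer to this relation.
\item The \emph{diameter} of $H$ is the largest distance between two vertices of the same component.
\item $H$ is \emph{$r$-uniform} if all its edges have $r$ vertices. Graphs are the $2$-uniform hypergraphs.
\item A \emph{cover} of $H$ is a set of vertices that meets every edge.
\end{enumerate}
\end{definition}

We use the partition by distance from \cite[Notation~2.2]{FM}.

\begin{notation}\label{layers}
Suppose $H$ is connected of diameter $d$. Fix a vertex $u$ that has distance $d$ from some other vertex, and let $X^i$ be the set of vertices at distance $i$ from $u$. The nonempty sets $X^0,\dots,X^d$ are the \emph{layers} of $H$. Every edge is contained in the union of two consecutive layers. If $H$ is not connected, we fix layers in each component.
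\end{notation}

Vectors in $\N^V$ are ordered coordinatewise. We write $\one_W$ for the indicator vector of $W$, $\one_v$ for $\one_{\{v\}}$, and $a|_W$ for the restriction of $a$ to $W$. Vectors defined on a subset of $V$ are extended by zero when necessary. For $a\in\N^V$ put
\begin{align*}
\nu(a)&=\max\Big\{\sum_{e}y_e \;\Big|\; y\in\N^E,\ \sum_e y_e\one_e\le a\Big\},\\
\nu^*(a)&=\max\Big\{\sum_{e}y_e \;\Big|\; y\in\mathbb{R}_{\ge0}^E,\ \sum_e y_e\one_e\le a\Big\},\\
\tau(a)&=\min\Big\{\sum_{v\in K}a_v \;\Big|\; K \text{ is a cover of } H\Big\}.
\end{align*}
It is standard that $\nu\le\nu^*\le\tau$ and that
\[
x^a\in I^t\iff\nu(a)\ge t,\qquad x^a\in\overline{I^t}\iff\nu^*(a)\ge t,\qquad x^a\in I^{(t)}\iff\tau(a)\ge t.
\]
If $H[\supp a]$ is a bipartite graph, then $\nu(a)=\tau(a)$ by the K\H{o}nig--Egerv\'ary theorem \cite{LP}.

The letter $\omega$ will stand for any of $\nu,\nu^*,\tau$. Clearly $\omega(a+b)\ge\omega(a)+\omega(b)$, so $\omega$ is order preserving. It takes only finitely many values below any bound, since the values of $\nu^*$ have bounded denominators by Cramer's rule. Note also that $\omega(a|_W)$ may be computed in $H[W]$. For $\tau$, this is because the vertices outside $W$ can be added to a cover at no cost.

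\begin{lemma}\label{additive}
Let $a\in\N^V$, and suppose that every edge contained in $\supp a$ lies in one of the sets $W_1,\dots,W_q\subseteq V$. Then $\omega(a)\le\sum_j\omega(a|_{W_j})$, with equality if the $W_j$ are pairwise disjoint.
\end{lemma}

\begin{proof}
For $\nu$ and $\nu^*$, take an optimal $y$ and assign each edge with $y_e>0$ to one $W_j$ containing it. For $\tau$, the union of $V\setminus\supp a$ with covers of the $H[W_j]$ is a cover of $H$. If the $W_j$ are disjoint, then $\sum_j a|_{W_j}\le a$, which gives the reverse inequality.
\end{proof}

We describe prime filtrations in terms of exponents. A set $S\subseteq\N^W$ is \emph{convex} if $a\le b\le c$ and $a,c\in S$ imply $b\in S$. Equivalently, $S$ is the set of exponents of the monomials in $J\setminus J'$ for some monomial ideals $J'\subseteq J$. A \emph{filtration} of $S$ is a partition $S=S_1\sqcup\dots\sqcup S_m$ such that $a\in S_i$, $b\in S_j$ and $a\le b$ imply $i\le j$. A \emph{box} is a set $a+\N^Z$ with $Z\subseteq W$, and its \emph{dimension} is $|Z|$. Let $\fdepth S$ be the largest $s$ such that $S$ has a filtration by boxes of dimension at least $s$, with $\fdepth\emptyset=\infty$.

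In a filtration by boxes, each union $S_i\cup\dots\cup S_m$ spans a submodule of $J/J'$, and the successive quotients are shifted polynomial rings $\Bbbk[x_v\mid v\in Z_i]$. So $\fdepth S$ is the invariant $\fdepth J/J'$ of Herzog, Vladoiu and Zheng \cite{HVZ}. The boxes also form a Stanley decomposition of $J/J'$. Recall that the \emph{Stanley depth} $\sdepth J/J'$ is defined like $\fdepth$, but using arbitrary finite partitions of $S$ into boxes.

\begin{lemma}[{\cite[Proposition~1.3]{HVZ}}]\label{compare}
Let $J'\subsetneq J$ be monomial ideals of $R$, let $M=J/J'$, and let $P\in\Ass M$. Then both $\depth M$ and $\sdepth M$ lie between $\fdepth M$ and $\dim R/P$.
\end{lemma}

The next lemma takes the place of the Depth Lemma in our arguments.

\begin{lemma}\label{filter}
Let $S\subseteq \N^W$ and $S'\subseteq\N^{W'}$ be convex, where $W\cap W'=\emptyset$.
\begin{enumerate}[{\rm (a)}]
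\item If $f$ is an order preserving map from $S$ to a finite poset, then the fibers of $f$ are convex and $\fdepth S\ge\min_y\fdepth f^{-1}(y)$.
\item $\fdepth (S\times S')\ge\fdepth S+\fdepth S'$.
\item $S$ has a filtration by boxes. If $S$ has no maximal element, then $\fdepth S\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), list the fibers along a linear extension of the poset and concatenate their filtrations. For (b), order the products of boxes lexicographically.

For (c), membership in $S$ depends only on the truncation $(\min\{a_w,N\})_{w\in W}$, provided $N$ is at least every exponent in the generators of $J$ and $J'$. Truncation is order preserving and its nonempty fibers are boxes. This proves the first assertion.

Suppose that $S$ has no maximal element. Write $W=\{v_1,\dots,v_n\}$, and let $U_j$ be the set of $a\in S$ with $a+\N\one_{v_j}\subseteq S$. By convexity, $U_j$ is closed downward in $S$. Each $a\in S$ begins an infinite increasing chain in $S$, along which some coordinate $v_j$ is unbounded, and then $a\in U_j$. Hence the sets $T_j=U_j\setminus\bigcup_{i<j}U_i$ form a filtration of $S$, and $T_j+\one_{v_j}\subseteq T_j$. On $T_j$, truncate all coordinates other than $v_j$ at a large $N$. Each nonempty fiber of this map is the product of a box in the other coordinates with a ray $\{m,m+1,\dots\}$ in the coordinate $v_j$. Now apply (a).
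\end{proof}

\section{The first power}\label{first}

In this section $H$ is connected of diameter $d$. We bound the depth of $R/I$ and, more generally, of the square-free quotients that remain when the variables of a set $C\subseteq V$ have been dealt with. Put
\[
F_C=\{b\in\N^{V\setminus C}\mid\text{every edge contained in } C\cup\supp b\text{ is contained in }C\}.
\]
This is the set of exponents of the monomials outside the ideal generated by the products $\prod_{v\in e\setminus C}x_v$ with $e\not\subseteq C$. In particular $F_\emptyset$ corresponds to $R/I$.

A vertex $w\notin C$ is \emph{blocked} by $C$ if $e\setminus C=\{w\}$ for some edge $e$. A layer is \emph{lost} if each of its vertices lies in $C$ or is blocked by $C$. Let $\lambda(C)$ be the number of lost layers. The following is a version for filtrations of the star packing bound of Fouli, H\`a and Morey \cite{FHM1}.

\begin{proposition}\label{outside}
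For every $C\subseteq V$ we have $\fdepth F_C\ge\ceil{\frac{d+1-\lambda(C)}{3}}$.
\end{proposition}

\begin{proof}
List in order the layers that are not lost. From the first, fourth, seventh, \dots\ of them, choose a vertex that is neither in $C$ nor blocked. This gives a set $A$ of $\ceil{\frac{d+1-\lambda(C)}{3}}$ vertices with pairwise distances at least three.

The map $b\mapsto\supp b\setminus A$ is order preserving on $F_C$. Consider a nonempty fiber, over a set $B$. Let $A'$ be the set of $w\in A$ for which some edge $e$ satisfies $w\in e\subseteq C\cup B\cup\{w\}$. No edge contains two vertices of $A$, so the fiber is the box $\one_B+\N^{B\cup(A\setminus A')}$. A vertex $w\in A'$ is not blocked by $C$, so it is adjacent to a vertex of $B$. Distinct vertices of $A$ have no common neighbor, and hence $|B|\ge|A'|$. The box therefore has dimension at least $|A|$, and Lemma~\ref{filter}(a) applies.
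\end{proof}

Taking $C=\emptyset$ recovers \cite[Theorem~3.1]{FM} and its extension to hypergraphs.

\begin{corollary}
If $H$ is connected of diameter $d$, then $\depth R/I\ge\ceil{\frac{d+1}{3}}$.
\end{corollary}

It remains to count the lost layers. We call $C$ a \emph{core} if it is a union of edges, and a \emph{connected core} if in addition $C\ne\emptyset$ and $H[C]$ is connected. A connected core meets an interval of layers, and we let $L(C)$ be their number. Define the \emph{width} of a connected core by
\[
\ell(C)=\begin{cases}L(C)+\varepsilon'+\varepsilon''&\text{if $H$ is $3$-uniform,}\\ L(C)+2&\text{otherwise.}\end{cases}
\]
Here $\varepsilon'=1$ if $C$ has at least two vertices in the first layer that it meets, and $\varepsilon'=0$ if not; $\varepsilon''$ is defined in the same way for the last layer. In all cases $3\le\ell(C)\le L(C)+2$.

\begin{lemma}\label{lost}
Let $C$ be a core, and let $C_1,\dots,C_q$ be the vertex sets of the components of $H[C]$. Then $\lambda(C)\le\sum_j\ell(C_j)$.
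\end{lemma}

\begin{proof}
Every blocked vertex is adjacent to a vertex of $C$. So a lost layer meets some $C_j$ or is next to a layer that does. This settles the case where $H$ is not $3$-uniform.

Let $H$ be $3$-uniform. Let $T_j$ be the interval of indices of the layers met by $C_j$, extended by one at each end where $C_j$ has at least two vertices. Then $|T_j|=\ell(C_j)$. Suppose $X^i$ is lost and $i\notin\bigcup_jT_j$. Then $X^i$ misses $C$, so it contains a blocked vertex. The two other vertices of a blocking edge lie in $C\cap X^{i'}$, where $i'=i-1$ or $i'=i+1$.

A set $C_j$ that meets $X^{i'}$ has only one vertex there, since otherwise $i\in T_j$. This has two consequences. First, $i'$ lies in at least two of the intervals $T_j$. Second, such a $C_j$ meets the layer $X^{2i'-i}$ on the other side of $X^{i'}$, so $2i'-i\in\bigcup_jT_j$ and $i$ is determined by $i'$. Thus $\lambda(C)$ is at most $|\bigcup_jT_j|$ plus the number of indices lying in at least two of the $T_j$. This sum is at most $\sum_j|T_j|$.
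\end{proof}

\section{Depths of Higher Powers}\label{higher}

From now on $H$ has $p$ connected components and diameter $d$, $I=I(H)$, and $t\ge1$. For a connected core $C$ and a number $\kappa$, consider the convex set
\[
S_\omega(C,\kappa)=\{a\in\Zp^{C}\mid\omega(a)=\kappa\}.
\]
The next proposition reduces all our bounds to an inequality for these sets. Components of the support of a single socle monomial were used to bound the diameter in \cite{HV}, following \cite{HLT}. Here we filter the whole module instead.

\begin{proposition}\label{reduction}
Let $\varphi\colon\N\to\N$ satisfy $\varphi(i)+\varphi(j)\le\varphi(i+j)$ for all $i,j$. Suppose that
\begin{equation}\label{local}
\ell(C)\le 3\fdepth S_\omega(C,\kappa)+\varphi(\floor{\kappa})
\end{equation}
for every connected core $C$ and every $\kappa$ with $S_\omega(C,\kappa)\neq\emptyset$. Let $d_1,\dots,d_p$ be the diameters of the components of $H$, and let $D=\sum_i\max\{d_i+1,3\}$. Then
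\[
\fdepth\{a\in\N^V\mid\omega(a)<t\}\ge\ceil{\frac{D-\varphi(t-1)}{3}}\ge\ceil{\frac{d+1-\varphi(t-1)}{3}}+p-1.
\]
\end{proposition}

\begin{proof}
Send $a\in\N^V$ to the union of the edges contained in $\supp a$. This map is order preserving, and its fiber over a core $C$ is $\Zp^C\times F_C$. Let $C_1,\dots,C_q$ be the vertex sets of the components of $H[C]$. On this fiber $\omega(a)=\sum_j\omega(a|_{C_j})$ by Lemma~\ref{additive}, and the map $a\mapsto(\omega(a|_{C_j}))_j$ is again order preserving. By Lemma~\ref{filter}(a), it is enough to prove the bound for each nonempty set
\[
P=S_\omega(C_1,\kappa_1)\times\dots\times S_\omega(C_q,\kappa_q)\times F_C\qquad\text{with }\kappa_1+\dots+\kappa_q<t.
\]

Let $V_1,\dots,V_p$ be the vertex sets of the components of $H$. Then $F_C=F_1\times\dots\times F_p$, where $F_i$ is the set associated with $C\cap V_i$ in $H[V_i]$. Put
\[
\sigma_i=3\fdepth F_i+\sum_{C_j\subseteq V_i}\ell(C_j).
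\]
Proposition~\ref{outside} and Lemma~\ref{lost} give $\sigma_i\ge d_i+1$. Moreover $\sigma_i\ge3$, because either $V_i$ contains some $C_j$, or $\sigma_i$ is a positive multiple of $3$. Note that $\varphi$ is non-decreasing and $\sum_j\floor{\kappa_j}\le t-1$. So Lemma~\ref{filter}(b) and \eqref{local} yield
\[
D\le\sum_i\sigma_i\le3\fdepth P+\sum_j\varphi(\floor{\kappa_j})\le3\fdepth P+\varphi(t-1).
\]
The second inequality of the statement holds because $D\ge d+1+3(p-1)$.
\end{proof}

We state our theorems in terms of $d$ and $p$, but each of them also holds in the stronger form involving $D$.

\begin{lemma}\label{span}
Let $C$ be a connected core with $S_\omega(C,\kappa)\ne\emptyset$, and let $k=\floor{\kappa}$. Then $\ell(C)\le4k$, unless $k=1$ and $L(C)=3$. In that case $\ell(C)\le5$.
\end{lemma}

\begin{proof}
We have $1\le\nu(\one_C)\le k$. Since $H[C]$ is connected, any two consecutive layers met by $C$ are both met by one edge of $H[C]$. Choose such an edge for the first and second layers, another for the third and fourth, and so on. These edges are pairwise disjoint, so $\floor{L(C)/2}\le k$. Hence $\ell(C)\le L(C)+2\le2k+3$, which is at most $4k$ when $k\ge2$. If $k=1$ and $L(C)\le2$, then $\ell(C)\le4$.
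\end{proof}

We can now prove the bound for ordinary powers.

\begin{theorem}\label{main}
For every hypergraph $H$ and every $t\ge1$,
\[
\depth R/I^t\ge\fdepth R/I^t\ge\ceil{\frac{d-5t+6}{3}}+p-1.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{span}, inequality \eqref{local} holds for $\omega=\nu$ and $\varphi(k)=5k$. Apply Proposition~\ref{reduction} and Lemma~\ref{compare}.
\end{proof}

To replace $5$ by $4$, only the exceptional case of Lemma~\ref{span} has to be examined. In that case \eqref{local} holds with $\varphi(k)=4k$ as soon as $S_\omega(C,\kappa)$ has no maximal element, by Lemma~\ref{filter}(c) and the inequality $5\le3+4$.

\begin{theorem}\label{closure}
For every hypergraph $H$ and every $t\ge1$,
\[
\depth R/\overline{I^t}\ge\fdepth R/\overline{I^t}\ge\ceil{\frac{d-4t+5}{3}}+p-1.
\]
\end{theorem}

\begin{proof}
Let $C$ be a connected core with $L(C)=3$, let $\kappa<2$, and let $a\in S_{\nu^*}(C,\kappa)$. Choose vertices $v$ and $v'$ in the first and last layers of $C$, and an optimal solution $y$ for $\nu^*(a)$. No edge contains both $v$ and $v'$, so
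\[
\sum_{e\ni v}y_e+\sum_{e\ni v'}y_e\le\kappa<2.
\]
We may thus assume that $\sum_{e\ni v}y_e<1\le a_v$. Relaxing a constraint that is slack at an optimal solution does not change the optimum of a linear program. Hence $\nu^*(a+\one_v)=\kappa$, and $a$ is not maximal. So \eqref{local} holds for $\omega=\nu^*$ and $\varphi(k)=4k$, and Proposition~\ref{reduction} applies.
\end{proof}

\begin{theorem}\label{lowdegree}
If $H$ is $2$-uniform or $3$-uniform, then for every $t\ge1$,
\[
\depth R/I^t\ge\fdepth R/I^t\ge\ceil{\frac{d-4t+5}{3}}+p-1.
\]
\end{theorem}

\begin{proof}
Let $C$ be a connected core with $L(C)=3$ such that $S_\nu(C,1)$ has a maximal element $a$. By the discussion above, it suffices to show that $\ell(C)\le4$.

Since $\nu(a)=1$, any two edges of $H[C]$ meet. Let $v\in C$. As $\nu(a+\one_v)\ge2$, there are edges $e,f\subseteq C$ with $\one_e+\one_f\le a+\one_v$, and $\one_e+\one_f\not\le a$. This forces $a_v=1$ and $v\in e\cap f$. Since $v$ was arbitrary, $a=\one_C$, and therefore $e\cap f=\{v\}$. So every vertex of $C$ is the intersection of two edges of $H[C]$. If $H$ is a graph, then $H[C]$ must be a triangle, which contradicts $L(C)=3$.

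Let $H$ be $3$-uniform, and let $Y_1,Y_2,Y_3$ be the intersections of $C$ with its three layers. For each $v\in Y_1\cup Y_3$ fix edges $\{v\}\cup A_v$ and $\{v\}\cup B_v$ of $H[C]$, where $A_v$ and $B_v$ are disjoint pairs. Let $v\in Y_1$ and $v'\in Y_3$. An edge through $v$ and an edge through $v'$ meet, and they can do so only in $Y_2$. Hence each of $A_v,B_v$ meets each of $A_{v'},B_{v'}$, and so $A_v\cup B_v=A_{v'}\cup B_{v'}$. It follows that all the $\{A_v,B_v\}$ are partitions of the same four-element subset of $Y_2$.

Distinct vertices $v,w\in Y_1\cup Y_3$ give distinct partitions. Indeed, if $A_v=A_w$, say, then the edges $\{v\}\cup A_v$ and $\{w\}\cup B_w$ would be disjoint. A four-element set has three partitions into pairs, so $|Y_1|+|Y_3|\le3$. Thus $\varepsilon'+\varepsilon''\le1$ and $\ell(C)\le4$.
\end{proof}

We turn to sharpness. The examples are chains modeled on the chain of triangles in \cite[Example~4.15]{FM}, and they use the following hypergraph of Erd\H{o}s and Lov\'asz \cite{EL}. Let $r\ge3$, let $Q$ be a set of $2r-2$ elements, and let $\Pi$ be the set of partitions of $Q$ into two halves of size $r-1$. The $r$-uniform hypergraph $\mathcal E_r$ on $Q\sqcup\Pi$ has the edges $\{\pi\}\cup A$, where $\pi\in\Pi$ and $A$ is a half of $\pi$.

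Any two edges of $\mathcal E_r$ meet. Every vertex is the intersection of two edges: for $\pi\in\Pi$ use its two halves, and for $v\in Q$ use two halves that meet exactly in $v$. So $\nu$ equals $1$ on the all-ones vector, and equals $2$ once any coordinate is raised. The diameter of $\mathcal E_r$ is $2$, and distinct elements of $\Pi$ are not adjacent.

\begin{example}\label{chains}
Let $K$ be a connected hypergraph, or a single vertex, of diameter $\delta$. Choose two vertices of $K$ at distance $\delta$ and attach a new vertex to each by an edge of size two. We call the result a \emph{link} of \emph{length} $\delta+3$, with \emph{body} $K$, and we call the two new vertices its \emph{terminals}. A \emph{chain} is formed from a sequence of links by joining the second terminal of each link to the first terminal of the next by an edge. If the lengths add up to $N$, the chain has diameter $N-1$. Deleting one or both of its outer terminals lowers the diameter to $N-2$ or $N-3$.

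Let $a$ be $1$ on the bodies and $0$ on the terminals. By Lemma~\ref{additive}, $\omega(a)$ is the sum of the contributions of the bodies. The table lists the bodies that we use. Its last column is a lower bound for the increase in $\omega$ when a coordinate of $a$ in the link is raised by one, other than the coordinate of a one-vertex body.
\[
\begin{array}{l|c|c|c|c}
\text{body}&\text{length}&\omega&\text{contribution}&\text{increase}\\ \hline
\text{one vertex}&3&\nu,\ \nu^*&0&1\\
\mathcal E_3,\text{ with terminals attached in }\Pi&5&\nu&1&1\\
\text{cycle of length }2h+1&h+3&\nu&h&1\\
\mathcal B_n\ (n\ge2)&4&\nu^*&1+\frac1n&\frac1{n(n-1)}
\end{array}
\]
Here $\mathcal B_n$ consists of all $n$-subsets of an $(n+1)$-set. For the second row, note that each $\pi\in\Pi$ is avoided by an edge. For the third, a cycle of odd length has a perfect matching after any vertex is deleted. For the last row, $\nu^*=\frac{n+1}{n}$ is attained by giving each edge weight $\frac1n$. After raising a vertex of $\mathcal B_n$, give weight $\frac1{n-1}$ to the $n$ edges through it, for a total of $\frac n{n-1}$. After raising a terminal, there are two disjoint edges, and $2\ge\frac n{n-1}$.

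Fix $d,t,p\geq 1$, and let $s$ be the rounded term in the theorem under consideration. Assume $s\ge0$. Form a chain from $s$ links with one-vertex bodies and $t-1$ further links, whose bodies are as follows.
\begin{enumerate}[(a)]
\item For Theorem~\ref{main}, take copies of $\mathcal E_3$.
\item For the graph case of Theorem~\ref{lowdegree}, take triangles.
\item For Theorem~\ref{closure}, if $t\ge2$, take $t-2$ copies of $\mathcal B_{t-1}$ and one copy of $\mathcal B_t$.
\end{enumerate}
In each case $d\in\{N-1,N-2,N-3\}$, so after deleting outer terminals the diameter is $d$. Add $p-1$ components, each a single edge, regarded as a one-vertex body with one terminal.

Let $Z$ be the set of one-vertex bodies, so that $|Z|=s+p-1$. For all $b\in\N^Z$ we have $\omega(a+b)=t-1$, except in case (c) with $t\ge 2$, where $\omega(a+b)=t-\frac1{t(t-1)}$. By the table, $\omega(a+\one_v)\ge t$ for every $v\notin Z$. Hence $(x_v\mid v\notin Z)$ is the colon of $I^t$, respectively $\overline{I^t}$, by $x^a$. It is thus an associated prime of dimension $s+p-1$. By Lemma~\ref{compare}, the depth and the Stanley depth both equal $s+p-1$.
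\end{example}

The next example shows that Theorem~\ref{lowdegree} extends to no higher degree.

\begin{example}\label{uniform}
Let $r\ge4$ and $t\ge2$. Since $|\Pi|=\frac12\binom{2r-2}{r-1}\ge2r-2$, there are disjoint sets $U,U'\subseteq\Pi$ of size $r-1$. Add to $\mathcal E_r$ two sets $W,W'$ of new vertices, of sizes $\floor{r/2}$ and $\ceil{r/2}$, together with the edges $\{w\}\cup U$ for $w\in W$ and $\{w'\}\cup U'$ for $w'\in W'$. The distance from $W$ to $W'$ is $4$. Take $t-1$ copies of this hypergraph, and add as an edge the union of each $W'$ with the next $W$. The result is connected and $r$-uniform, of diameter $d\ge5t-6$.

Let $a$ be the indicator vector of the copies of $\mathcal E_r$. Each of $U$ and $U'$ is avoided by an edge of $\mathcal E_r$. So $\nu(a)=t-1$ and $\nu(a+\one_v)=t$ for every vertex $v$, and therefore $\depth R/I^t=0$. On the other hand, the right side of \eqref{FMbound} is at least $\ceil{\frac{t-1}{3}}>0$.

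For $r=3$, replace $\mathcal E_r$ by the set of all triples in $\{1,\dots,5\}$, and take $U=\{1,2\}$ and $U'=\{3,4\}$. The same argument gives depth zero with $d=4t-5$. So the coefficient $4$ in Theorem~\ref{lowdegree} cannot be lowered in degree three.
\end{example}

\begin{remark}
The ideal has to be square-free. The ideal $(x_i^2x_{i+1},\,x_ix_{i+1}^2\mid1\le i<n)$ has the same supports as the edge ideal of a path, but $x_1\cdots x_n$ is a socle element of the quotient.
\end{remark}

\section{Symbolic Powers and Graphs Without Short Odd Cycles}\label{symbolic}

To obtain coefficients smaller than $4$ we must show that $\fdepth S_\omega(C,\kappa)$ grows with $L(C)-\kappa$. We do this by recording how $\omega$ increases from one layer to the next.

Let $\omega$ be $\nu$ or $\tau$, let $C$ be a connected core, and let $L=L(C)$. Let $Y_1,\dots,Y_L$ be the nonempty intersections of $C$ with the layers, in order. Write $Y_{[i,j]}=Y_i\cup\dots\cup Y_j$, and let $a_{[i,j]}$ be the restriction of $a$ to this set. The map
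\[
a\longmapsto\big(\omega(a_{[1,1]}),\,\omega(a_{[1,2]}),\,\dots,\,\omega(a_{[1,L]})\big)
\]
is order preserving on $S_\omega(C,\kappa)$ and has finite image. Fix a nonempty fiber $T$, lying over $(\kappa_1,\dots,\kappa_L)$. Setting $\kappa_0=0$, we have integers $0=\kappa_0\le\kappa_1\le\dots\le\kappa_L=\kappa$.

Divide $\{1,\dots,L\}$ into intervals, called \emph{blocks}, by starting a new interval at $1$ and at every $i$ with $\kappa_i=\kappa_{i-1}$. There are at least $\max\{1,L-\kappa\}$ blocks. For a block $[b,c]$ put $c'=\min\{c+1,L\}$, and note that $\kappa_{c'}=\kappa_c$.

\begin{lemma}\label{blocks}
A vector $a\in\Zp^C$ lies in $T$ if and only if, for every block $[b,c]$,
\begin{equation}\label{system}
\omega(a_{[b,j]})=\kappa_j-\kappa_{b-1}\qquad(b\le j\le c').
\end{equation}
\end{lemma}

\begin{proof}
Let $2\le b\le j$. Every edge in $Y_{[1,j]}$ lies in $Y_{[1,b]}$ or in $Y_{[b,j]}$. By superadditivity and Lemma~\ref{additive},
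\[
\omega(a_{[1,b-1]})+\omega(a_{[b,j]})\le\omega(a_{[1,j]})\le\omega(a_{[1,b]})+\omega(a_{[b,j]}).
\]
Thus, if $\omega(a_{[1,b-1]})=\omega(a_{[1,b]})=\kappa_{b-1}$, then $\omega(a_{[1,j]})=\kappa_{b-1}+\omega(a_{[b,j]})$. The last identity is trivial for $b=1$. This shows that every $a\in T$ satisfies \eqref{system}.

Conversely, assume \eqref{system} and proceed from block to block. The blocks before $[b,c]$ give $\omega(a_{[1,j]})=\kappa_j$ for $j\le b$. Since $\kappa_b=\kappa_{b-1}$, the identity above extends this to $j\le c'$.
\end{proof}

Call a block $[b,c]$ \emph{good} if $\omega=\tau$ on all vectors supported in $Y_{[b,c']}$.

\begin{lemma}\label{good}
If at most $h$ blocks are not good, then $\fdepth T\ge\max\{1,L-\kappa\}-2h$.
\end{lemma}

\begin{proof}
Let $[b,c]$ be a good block. We first show that, for positive $a$, the system \eqref{system} depends only on $a_{[b,c]}$. This is clear if $c=L$. If $c<L$, the last equation may be replaced by $\tau(a_{[b,c+1]})=\tau(a_{[b,c]})$. A cover of $H[Y_{[b,c+1]}]$ restricts to a cover of $H[Y_{[b,c]}]$, and the vertices of $Y_{c+1}$ have positive weight. So this equation holds if and only if
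\begin{equation}\label{cover}
\text{some minimum weight cover $K$ of $H[Y_{[b,c]}]$ is also a cover of $H[Y_{[b,c']}]$.}
\end{equation}
This is a condition on $a_{[b,c]}$ alone, and it is automatic if $c=L$. Let $T_{[b,c]}\subseteq\Zp^{Y_{[b,c]}}$ be the set of solutions of \eqref{system}.

Next we show that $T_{[b,c]}$ has no maximal element. Let $a\in T_{[b,c]}$, take $K$ as in \eqref{cover}, and put $K_i=K\cap Y_{[b,i]}$. Suppose that $Y_{[i+1,c]}\subseteq K$ for some $i$ with $b\le i\le c$. Then $K_i$ is a minimum weight cover of $H[Y_{[b,i]}]$, because any lighter cover together with $Y_{[i+1,c]}$ would be a cover of $H[Y_{[b,c]}]$ lighter than $K$. Now $Y_b$ is not a minimum weight cover of $H[Y_b]$, since every edge has at least two vertices. So there is a largest $j\in[b,c]$ with $Y_j\not\subseteq K$. Pick $v\in Y_j\setminus K$.

For $j\le i\le c$, the set $K_i$ is a minimum weight cover of $H[Y_{[b,i]}]$ that avoids $v$. It remains one, with the same weight, when $a$ is replaced by $a+\one_v$. For $i<j$, the vector $a_{[b,i]}$ does not change. Hence $a+\one_v\in T_{[b,c]}$.

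Finally, consider the good blocks that are not immediately preceded by a block that is not good. There are at least $\max\{1,L-\kappa\}-2h$ of them. The variables of such a block occur only in its own system, and that system involves no other variables. By Lemma~\ref{blocks}, $T$ is the product of the corresponding sets $T_{[b,c]}$ and a set in the remaining variables. All factors are convex, because $T$ is convex and nonempty. Parts (b) and (c) of Lemma~\ref{filter} complete the proof.
\end{proof}

\begin{theorem}\label{symb}
For every hypergraph $H$ and every $t\ge1$,
\[
\depth R/I^{(t)}\ge\fdepth R/I^{(t)}\ge\ceil{\frac{d-t+2}{3}}+p-1.
\]
\end{theorem}

\begin{proof}
For $\omega=\tau$ every block is good. By Lemmas~\ref{good} and~\ref{filter}(a), the number $f=\fdepth S_\tau(C,\kappa)$ is at least $\max\{1,L-\kappa\}$. Hence $\ell(C)\le L+2\le\kappa+f+2\le3f+\kappa$. Apply Proposition~\ref{reduction} with $\varphi(k)=k$.
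\end{proof}

For ordinary powers of graphs we need one more lemma. A graph is \emph{factor-critical} if the deletion of any vertex leaves a graph with a perfect matching. We use the Gallai--Edmonds theorem \cite[Theorem~3.2.1]{LP} in the following form. Let $\mathcal D$ be the set of vertices of a graph $\Gamma$ that are missed by some maximum matching, and let $\mathcal A$ be the set of vertices outside $\mathcal D$ with a neighbor in $\mathcal D$. Then the components of $\Gamma[\mathcal D]$ are factor-critical, and if there are $m$ of them, a maximum matching misses exactly $m-|\mathcal A|$ vertices.

\begin{lemma}\label{critical}
Let $H$ be a graph with no odd cycle of length less than $2g+1$. If $\kappa<2g$ and $S_\nu(C,\kappa)$ has a maximal element, then $L\le\kappa+1$.
\end{lemma}

\begin{proof}
Let $a$ be maximal. Form the graph $\Gamma$ with $a_v$ copies of each $v\in C$, in which copies of adjacent vertices are adjacent. Its matching number is $\kappa$. Its odd cycles project to closed walks of odd length in $H$, so they have length at least $2g+1$.

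Adding one more copy of any $v$ creates a matching of size $\kappa+1$. Removing the edge at the new copy leaves a maximum matching of $\Gamma$ that misses a neighbor of the copies of $v$. So every vertex of $\Gamma$ has a neighbor in $\mathcal D$. Hence $\mathcal D\neq\emptyset$, every vertex lies in $\mathcal D\cup\mathcal A$, and no component of $\Gamma[\mathcal D]$ is a single vertex. A factor-critical graph with more than one vertex is not bipartite, so each component contains $g$ disjoint edges. Since $\kappa<2g$, we get $m=1$. As $m-|\mathcal A|\ge1$, it follows that $\mathcal A=\emptyset$. Thus $\Gamma$ is factor-critical with $2\kappa+1$ vertices.

Let $n_i\ge1$ be the number of copies of vertices of $Y_i$, and let $N_i=n_1+\dots+n_i$, with $N_0=0$. We show by induction that $N_i\ge2i-1$. The step is clear if $n_i\ge2$. If $n_i=1$, deleting the only vertex in layer $i$ separates the earlier layers from the later ones and leaves a perfect matching. Then $N_{i-1}$ is even, so $N_{i-1}\ge2i-2$ and $N_i\ge2i-1$. For $i=L$ we obtain $2\kappa+1\ge2L-1$.
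\end{proof}

\begin{theorem}\label{girth}
Let $g\ge1$, and let $H$ be a graph with no odd cycle of length less than $2g+1$. Then for every $t\ge1$,
\[
\depth R/I^t\ge\fdepth R/I^t\ge\ceil{\frac{d-t+2}{3}}-\floor{\frac{t-1}{g}}+p-1.
\]
\end{theorem}

\begin{proof}
We verify \eqref{local} for $\omega=\nu$ and $\varphi(k)=k+3\floor{k/g}$. Put $h=\floor{\kappa/g}$ and $f=\fdepth S_\nu(C,\kappa)$. We must show that $L+2\le3f+\kappa+3h$.

Consider a fiber $T$ and a block $[b,c]$ with $\kappa_c-\kappa_{b-1}<g$. By \eqref{system}, the graph $H[Y_{[b,c']}]$ does not contain $g$ disjoint edges. It is therefore bipartite, and the block is good. The differences $\kappa_c-\kappa_{b-1}$ add up to $\kappa$, so at most $h$ blocks are not good. Lemmas~\ref{good} and~\ref{filter}(a) give
\[
f\ge\max\{1,L-\kappa\}-2h.
\]
If $f\ge1$, then $L+2\le\kappa+f+2h+2\le3f+\kappa+3h$. Suppose $f=0$. Then $h\ge1$ and $L+2\le\kappa+2h+2$, which suffices when $h\ge2$. If $h=1$, then $\kappa<2g$, and $S_\nu(C,\kappa)$ has a maximal element by Lemma~\ref{filter}(c). In this case Lemma~\ref{critical} gives $L+2\le\kappa+3$.
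\end{proof}

\begin{example}\label{paths}
For the path of diameter $d$ we have $I^{(t)}=I^t$ and $\depth R/I^t=\max\{1,\ceil{\frac{d-t+2}{3}}\}$; see \cite{BC}. So for $p=1$ the bound of Theorem~\ref{symb} is attained whenever it is positive, and so is the bound of Theorem~\ref{girth} when $t\le g$.

Let $t>g$, put $q=\floor{\frac{t-1}{g}}$, and suppose $s=\ceil{\frac{d-t+2}{3}}-q\ge0$. Write $t-1=h_1+\dots+h_q$ with all $h_j\ge g$. In Example~\ref{chains}, use $s$ one-vertex bodies and cycles of lengths $2h_1+1,\dots,2h_q+1$. Then $N=3s+(t-1)+3q$, so the diameter can be adjusted to $d$. As before, the depth and the Stanley depth equal $s+p-1$.
\end{example}

\begin{remark}\label{WangLu}
For a graph $G$, Wang and Lu \cite[Theorem~1.1]{WL} express $\depth R/I^t$ as a minimum over the sets $U$ such that $G[U]$ has no isolated vertices and $\mu(G[U])\le t-1$. Here $\mu$ is the largest size of a minimum join. The quantity minimized is the number of bipartite components of $G[U]$ plus the depth of the quotient by the edge ideal of $G-N[U]$. Shortest paths and matchings are minimum joins, so counting layers in their formula gives another proof of the bound on $\depth R/I^t$ in Theorem~\ref{girth}. Likewise, the depth bound of Theorem~\ref{symb} for graphs can be derived from \cite[Theorem~3.1 and Proposition~4.1]{Nam}. These arguments do not produce prime filtrations.
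\end{remark}

The extremal hypergraphs in Example~\ref{chains} have edges of size two. Example~\ref{uniform} treats uniform hypergraphs only at the largest diameter for which the depth can vanish, and we do not know the answer beyond it.

\begin{question}
For $r\ge3$, what is the least value of $\depth R/I^t$ among connected $r$-uniform hypergraphs of diameter $d$?
\end{question}

We close with two applications. Since all our bounds were proved for $\fdepth$, Lemma~\ref{compare} transfers them to the Stanley depth. For graphs, the next theorem extends \cite[Theorem~4.18]{FM} to all powers, and extends the bound of \cite{PFY} from forests to all bipartite graphs.

\begin{theorem}\label{Stanley}
For every $t\ge1$, the lower bounds of Theorems~\ref{main}, \ref{closure}, \ref{lowdegree}, \ref{symb} and~\ref{girth} hold for the Stanley depth of the respective quotients. In particular, for every graph,
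\[
\sdepth R/I^t\ge\ceil{\frac{d-4t+5}{3}}+p-1,
\]
and equality is attained for all $d,t,p$ for which the rounded term is nonnegative.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{compare} with the theorems listed and with Example~\ref{chains}(b).
\end{proof}

The case of depth zero extends to hypergraphs the diameter bound of Hien and Vu \cite{HV} for edge ideals of graphs.

\begin{corollary}
Let $H$ be connected and let $t\ge2$. If $\m\in\Ass(R/I^t)$, then $d\le5t-6$. If $\m\in\Ass(R/\overline{I^t})$, then $d\le4t-5$. Both bounds are sharp.
\end{corollary}

\begin{proof}
The inequalities follow from Theorems~\ref{main} and~\ref{closure}. They are attained by the chains of Example~\ref{chains} with $s=0$ and no terminal deleted.
\end{proof}

\end{document}
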